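\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\Hi}{\mathscr H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\kk}{\mathbf k}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the regularity of the density of states of Random Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dolai, Krishna and Mallick on the smoothness of the density of states in the region of localization. One argument covers Random Schr\"odinger operators on $L^2(\RR^d)$, magnetic fields included, and Anderson type models on graphs of polynomial growth, under the complete covering condition. For compactly supported single site densities of class $C^m$, it shows that the integrated density of states is of class $C^m$. This is slightly more than the original conclusion, and the H\"older condition on the $m$th derivative is not needed. The proof works with the Fermi projection and truncates the potential instead of the space. Its main estimate follows from the resolvent identity.
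\end{abstract}

\section{Introduction}

For random operators with independent couplings, the continuity of the Integrated Density of States (IDS) is governed by the estimate of Wegner \cite{W} and its refinements, such as that of Combes--Hislop--Klopp \cite{CHK} (see Kirsch--Metzger \cite{KM} for a survey). Higher derivatives are harder to control. The first result for continuous models in dimension $d\ge2$ is due to Dolai--Krishna--Mallick \cite{DKM}. They considered
\begin{equation}\label{cont}
H^\omega=H_0+\lambda\sum_{n\in\ZZ^d}\omega_nu_n
\end{equation}
on $L^2(\RR^d)$, where the functions $u_n$ form a partition of unity, and
\begin{equation}\label{disc}
h^\omega=h_0+\sum_{n\in\GG}\omega_nP_n ,
\end{equation}
where $\GG$ is a graph and the $P_n$ are finite rank projections with sum $I$. Write $E_A(\cdot)$ for the spectral measure of a self-adjoint operator $A$. The functions to be studied are, respectively,
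\begin{equation}\label{ids}
\cN(E)=\EE\big[\tr\big(u_0E_{H^\omega}(-\infty,E)\big)\big],\qquad
\cN(E)=\EE\big[\tr\big(P_0E_{h^\omega}(-\infty,E)\big)\big].
\end{equation}
For ergodic models $\cN$ is a constant multiple of the IDS, whose derivative is the density of states (DOS).

The main results of \cite{DKM}, Theorems 3.4 and 4.4 there, make two kinds of assumptions. The single site densities are compactly supported and have a H\"older continuous $m$th derivative. The fractional moments of the resolvent decay exponentially for energies in an interval $J$, also after finitely many densities are replaced by their derivatives. The conclusion is that $\cN\in C^{m-1}(J)$ and that $\cN^{(m)}$ exists almost everywhere in $J$.

In Theorems \ref{thm:disc} and \ref{thm:cont} we prove both results, with the stronger conclusion $\cN\in C^m(J)$. We do not use the H\"older condition, the restrictions on the fractional exponent, or the assumptions on finite volume operators made in \cite{DKM}.

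Earlier work on smoothness dealt mainly with lattice models. In one dimension there are the theorems of Simon--Taylor \cite{ST} and Campanino--Klein \cite{CK}. At large disorder, Constantinescu--Fr\"ohlich--Spencer \cite{CFS} proved analyticity for analytic densities, and Bovier--Campanino--Klein--Perez \cite{BCKP} proved smoothness by supersymmetry. Disertori--Fresta--Schonlau \cite{DFS} recently extended the supersymmetric method to correlated heavy-tailed potentials, again on the lattice at large disorder. After \cite{DKM}, Brodie--Hislop \cite{BH} treated band matrices of fixed width and Dolai--Krishna \cite{DK} treated the Bethe lattice.

Like \cite{DKM}, the last two papers bound derivatives of the averaged resolvent uniformly up to the real axis. In \cite{DKM} this rests on an inequality, Theorem 2.2 there, which bounds an averaged difference of resolvents by a fractional moment and is proved with contraction semigroups and Fourier analysis. Spectral averaging and boundary values of harmonic functions also enter. The continuous case requires in addition finite rank approximations and an iterated commutator expansion, since the resolvent need not be locally trace class. None of these tools is needed here.

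The idea of the proof is as follows. Take $\lambda=1$. The covering condition gives
\[
H^\omega-E=H_0+\sum_n(\omega_n-E)u_n .
\]
We keep only the first $L$ terms of this series and let $\cN_L(E)$ be the averaged local trace of the negative spectral projection of the resulting operator. The energy then enters only as a translation of $L$ random variables. So derivatives in $E$ fall on their densities, and $m$ derivatives produce $L^m$ terms. On the other hand, the discarded part of the series is a bounded perturbation located far from the origin. By localization, its averaged effect on the projection near the origin is smaller than any inverse power of $L$. Hence $\sum_L(\cN_{L+1}-\cN_L)$ converges in $C^m(J)$.

The translation of the random variables and the telescoping sum are taken from \cite{DKM}. Estimating the Fermi projection by integrating fractional moments along a vertical line goes back to Aizenman--Graf \cite{AG}. That this projection is insensitive to distant perturbations in the localized regime was shown by Dietlein--Gebert--M\"uller \cite{DGM}, for compactly supported potentials and for changes of boundary conditions, using fractional moment bounds for both operators. The version we prove, Lemma \ref{lem:fermi}, involves the resolvent of only one of the two operators. This is what permits the truncation above, because the truncated operator is non-random outside a finite region and need not be localized.

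As in \cite{DKM}, localization is an assumption. Fractional moment bounds were introduced by Aizenman--Molchanov \cite{AM} for discrete models and extended to the continuum by Aizenman--Elgart--Naboko--Schenker--Stolz \cite{AENSS}.

Section 2 contains the whole argument, in a form common to the two models. Sections 3 and 4 check its assumptions in the discrete and the continuous case. The Appendix proves a standard trace class bound. It also has a complement, not used in the main proofs: under a uniform H\"older condition, localization is needed only for the original densities.

\section{Some Preliminary Results}

All operators act on a separable Hilbert space $\Hi$, and $\|\cdot\|_1$ is the trace norm. Let $\theta$ be the indicator function of $(-\infty,0)$, so that $E_A(-\infty,E)=\theta(A-E)$. The first result is deterministic.

\begin{lemma}\label{lem:fermi}
Let $A$ be self-adjoint, $W$ bounded and self-adjoint, and $P$ an orthogonal projection. Put $R_\eta=(A-i\eta)^{-1}$ for real $\eta\ne0$. Then for every $\delta>0$,
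\[
\big\|P\big(\theta(A)-\theta(A+W)\big)\big\|
\le\delta\|PR_\delta\|+\|PR_\delta W\|+\int_{|\eta|>\delta}\|PR_\eta W\|\,\frac{d\eta}{|\eta|}.
\]
\end{lemma}

\begin{proof}
Let $B=A+W$ and $R'_\eta=(B-i\eta)^{-1}$. The identity $R_\eta-R'_\eta=R_\eta WR'_\eta$ gives
\begin{equation}\label{res}
\|P(R_\eta-R'_\eta)\|\le|\eta|^{-1}\|PR_\eta W\| .
\end{equation}
We compare $\theta$ with $\theta_\delta(x)=\frac12-\frac1\pi\arctan(x/\delta)$. For $T>\delta$,
\[
\theta_T(x)-\theta_\delta(x)=\frac1\pi\int_\delta^T\frac{x\,d\eta}{x^2+\eta^2}
=\frac1{2\pi}\int_{\delta<|\eta|<T}\frac{d\eta}{x-i\eta}.
\]
Apply this to $A$ and to $B$, subtract, and use \eqref{res}. As $T\to\infty$, both $\theta_T(A)$ and $\theta_T(B)$ tend strongly to $\frac12I$, so
\begin{equation}\label{smooth}
\big\|P\big(\theta_\delta(A)-\theta_\delta(B)\big)\big\|
\le\frac1{2\pi}\int_{|\eta|>\delta}\|PR_\eta W\|\,\frac{d\eta}{|\eta|}.
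\end{equation}
Next, for every real $x$,
\[
|\theta(x)-\theta_\delta(x)|=\frac1\pi\arcsin\frac{\delta}{|x-i\delta|}\le\frac{\delta}{2|x-i\delta|}.
\]
Thus $\theta-\theta_\delta$ is the product of $(x-i\delta)^{-1}$ and a function bounded by $\delta/2$. By the spectral theorem and \eqref{res},
\begin{align*}
\|P(\theta-\theta_\delta)(A)\|&\le\tfrac\delta2\|PR_\delta\|,\\
\|P(\theta-\theta_\delta)(B)\|&\le\tfrac\delta2\|PR'_\delta\|
\le\tfrac\delta2\|PR_\delta\|+\tfrac12\|PR_\delta W\| .
\end{align*}
Adding these two bounds to \eqref{smooth} proves the Lemma.
\end{proof}

The random variables in both models satisfy the following condition, in which $m\ge0$ is a fixed integer.

\begin{hypothesis}\label{hyp:rho}
The $\omega_n$ are independent. Their densities $\rho_n\in C^m(\RR)$ are supported in a common interval $[0,b]$ and satisfy $\sup_n\max_{k\le m}\|\rho_n^{(k)}\|_\infty<\infty$.
\end{hypothesis}

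Then $\cD=\sup_n\max_{0\le k\le m}\|\rho_n^{(k)}\|_{L^1}$ lies in $[1,\infty)$. Let $\kk=(k_n)$ be a family of non-negative integers with $|\kk|=\sum_nk_n\le m$. We write $\EE_\kk$ for the expectation under which the $\omega_n$ are independent with densities
\[
|\rho_n^{(k_n)}|\,\big/\,\|\rho_n^{(k_n)}\|_{L^1}.
\]
The denominators do not vanish, since $\rho_n$ is not a polynomial. Note that $\EE_{\mathbf 0}=\EE$.

Now let $H_0$ be self-adjoint, and let $u_0,u_1,\dots$ be bounded non-negative operators with $\sum_nu_n=I$ in the strong sense. Let $P_n$ be orthogonal projections with $P_nu_n=u_n$. For a bounded real sequence $v$, set
\[
H(v)=H_0+\sum_{n\ge0}v_nu_n .
\]
The series converges strongly and its norm is at most $\|v\|_\infty$. On each cube $\{\|v\|_\infty\le M\}$ with the product topology, $H(v)$ is continuous in the strong resolvent sense. The functions of $v$ that we integrate below are therefore Borel measurable.

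\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp:rho}, let $J$ be a compact interval, and suppose the following.
\begin{itemize}
\item[\rm(T)] For every $M$, we have $\sup_{\|v\|_\infty\le M}\|P_0\,\theta(H(v))\|_1<\infty$.
\item[\rm(L)] There are $0<s<1$ and $C_0,c,\alpha>0$ such that
\[
\EE_\kk\Big[\big\|P_0(H(\omega)-E-i\eta)^{-1}P_n\big\|^s\Big]\le C_0e^{-cn^\alpha}
\]
for all $n\ge0$, $E\in J$, $\eta\ne0$ and $|\kk|\le m$.
\end{itemize}
Then $\cN(E)=\EE\big[\tr\big(u_0\,\theta(H(\omega)-E)\big)\big]$ belongs to $C^m(J)$.
\end{theorem}

\begin{proof}
Let $M=b+\max_{E\in J}|E|$, and let $K$ be the supremum in (T) for this $M$. The numbers $\varepsilon_L=\sum_{n\ge L}C_0e^{-cn^\alpha}$ decrease faster than any inverse power of $L$, so
\begin{equation}\label{summable}
\sum_{L\ge0}(L+1)^m\varepsilon_L^s<\infty .
\end{equation}
Define
\[
f(v)=\tr\big(u_0\,\theta(H(v))\big),\qquad f_L(v)=f(v_0,\dots,v_{L-1},0,0,\dots),
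\]
and write $\omega-E$ for the sequence $(\omega_n-E)_n$. Since $\sum_nu_n=I$, we have $H(\omega)-E=H(\omega-E)$, and hence $\cN(E)=\EE[f(\omega-E)]$. Put $\cN_L(E)=\EE[f_L(\omega-E)]$. In particular $\cN_0$ is a constant.

\medskip\noindent\emph{Step 1: the truncation error.}
We claim that there is a constant $C_1$ with
\begin{equation}\label{local}
\EE_\kk\big|f(\omega-E)-f_L(\omega-E)\big|\le C_1\varepsilon_L^s
\qquad(L\ge0,\ E\in J,\ |\kk|\le m).
\end{equation}
We use Lemma \ref{lem:fermi} with
\[
P=P_0,\qquad A=H(\omega)-E,\qquad W=-\sum_{n\ge L}(\omega_n-E)u_n .
\]
Let $\Pi=\theta(A)$, $\Pi'=\theta(A+W)$ and $X=\Pi-\Pi'$. Since $\Pi$ and $\Pi'$ are projections, $X=\Pi X+X\Pi'$. Also $u_0=P_0u_0P_0$ and $\|u_0\|\le1$. Therefore (T) gives
\begin{align}
|f(\omega-E)-f_L(\omega-E)|&=|\tr(u_0P_0XP_0)|\notag\\
&\le\|P_0\Pi\|_1\|XP_0\|+\|P_0X\|\,\|\Pi'P_0\|_1\le2K\|P_0X\| .\label{trace}
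\end{align}
Because $u_n=P_nu_n$, $\|u_n\|\le1$ and $\|R_\eta\|\le|\eta|^{-1}$, we have
\[
\|P_0R_\eta u_n\|\le\|P_0R_\eta P_n\|\le|\eta|^{s-1}\|P_0R_\eta P_n\|^s .
\]
Sum this over $n\ge0$ and over $n\ge L$. By (L) and $|\omega_n-E|\le M$, we get
\[
\EE_\kk\|P_0R_\eta\|\le\varepsilon_0|\eta|^{s-1},\qquad
\EE_\kk\|P_0R_\eta W\|\le M\varepsilon_L|\eta|^{s-1}.
\]
Lemma \ref{lem:fermi} and Tonelli's theorem now yield
\[
\EE_\kk\|P_0X\|\le\varepsilon_0\delta^s+M\Big(1+\frac2{1-s}\Big)\varepsilon_L\delta^{s-1}.
\]
Choosing $\delta=\varepsilon_L$ and using \eqref{trace} proves \eqref{local}.

\medskip\noindent\emph{Step 2: the derivatives.}
Let $F_L=\cN_{L+1}-\cN_L$. By \eqref{local} with $\kk=\mathbf 0$,
\begin{equation}\label{telescope}
\cN=\cN_0+\sum_{L\ge0}F_L\qquad\text{on }J .
\end{equation}
The function $g_L=f_{L+1}-f_L$ depends only on the first $L+1$ coordinates. The substitution $x_n=\omega_n-E$ gives
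\[
F_L(E)=\int_{\RR^{L+1}}g_L(x)\prod_{n=0}^L\rho_n(x_n+E)\,dx .
\]
By (T), $g_L$ is locally bounded, while the product is of class $C^m$ with compact support in $x$. So $F_L\in C^m(\RR)$, and for $\ell\le m$,
\begin{equation}\label{leibniz}
F_L^{(\ell)}(E)=\sum_{k_0+\dots+k_L=\ell}\binom{\ell}{k_0,\dots,k_L}
\int_{\RR^{L+1}}g_L(x)\prod_{n=0}^L\rho_n^{(k_n)}(x_n+E)\,dx .
\end{equation}
In each term at most $m$ of the $k_n$ are non-zero. For $E\in J$ the modulus of the integral is therefore at most
\[
\cD^m\,\EE_\kk|g_L(\omega-E)|\le2C_1\cD^m\varepsilon_L^s,\qquad\kk=(k_0,\dots,k_L,0,\dots),
\]
by \eqref{local} for $L$ and $L+1$. The multinomial coefficients add up to $(L+1)^\ell$, so
\[
\sup_{E\in J}|F_L^{(\ell)}(E)|\le2C_1\cD^m(L+1)^m\varepsilon_L^s,\qquad0\le\ell\le m .
\]
By \eqref{summable}, the series \eqref{telescope} converges in $C^m(J)$.
\end{proof}

\section{The Discrete case}

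Let $\GG$ be a connected graph with graph metric $\dist$. We assume that its vertices have an enumeration $x_0,x_1,\dots$ such that, for some $\alpha>0$,
\begin{equation}\label{growth}
\liminf_{N\to\infty}N^{-\alpha}\dist\big(x_0,\GG\setminus\{x_0,\dots,x_N\}\big)>0,
\end{equation}
and we use $n$ as an index in place of $x_n$. Let $P_n$ be finite rank orthogonal projections on $\Hi$ with $\sum_nP_n=I$. Let $h_0$ be bounded and self-adjoint, and let $h^\omega$ be given by \eqref{disc}.

\begin{hypothesis}\label{hyp:disc}
For the compact interval $J$ there are $0<s<1$ and $C,\xi>0$ such that, for all $n,n'$ and all $|\kk|\le m$,
\begin{equation}\label{locdisc}
\sup_{\Re z\in J,\ \Im z>0}\EE_\kk\Big[\big\|P_n(h^\omega-z)^{-1}P_{n'}\big\|^s\Big]\le Ce^{-\xi\dist(x_n,x_{n'})}.
\end{equation}
\end{hypothesis}

\begin{remark}\label{rem:hyp}
This is contained in \cite[Hypothesis 3.2]{DKM}. The case $\kk=\mathbf 0$ is the definition of the region of localization there. The other cases are the assumption that the constants survive the replacement of finitely many densities by derivatives. As in the proofs in \cite{DKM}, a derivative is made into a probability density by normalizing its modulus. If the bounds are given for the finite volume restrictions, with constants independent of the volume, then \eqref{locdisc} follows by strong resolvent convergence and Fatou's lemma.
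\end{remark}

\begin{theorem}\label{thm:disc}
Assume \eqref{growth} and Hypotheses \ref{hyp:rho} and \ref{hyp:disc}. Then
\[
\cN(E)=\EE\big[\tr\big(P_0E_{h^\omega}(-\infty,E)\big)\big]
\]
belongs to $C^m(J)$.
\end{theorem}

\begin{remark}
This implies \cite[Theorem 3.4]{DKM}, where it is also assumed that $\rho_n^{(m)}$ is $\tau$-H\"older continuous with $\tau>s$.
\end{remark}

\begin{proof}
We apply Theorem \ref{thm:main} with $H_0=h_0$ and $u_n=P_n$. Condition (T) holds with the bound $\tr P_0$. By \eqref{growth} there is $r>0$ with $\dist(x_0,x_n)\ge rn^\alpha$ for all $n$. So \eqref{locdisc} gives (L) for $\eta>0$. It also gives (L) for $\eta<0$, because
\begin{equation}\label{adjoint}
\|P_0(h^\omega-\bar z)^{-1}P_n\|=\|P_n(h^\omega-z)^{-1}P_0\| .
\end{equation}
Theorem \ref{thm:main} now gives the result.
\end{proof}

\section{The Continuous case}

Let $\vec A\in L^2_{\rm loc}(\RR^d;\RR^d)$, and let $H_0=(-i\nabla+\vec A)^2$ be defined on $L^2(\RR^d)$ by closing its quadratic form on $C_0^\infty(\RR^d)$. When the differential expression is essentially self-adjoint on $C_0^\infty(\RR^d)$, as is assumed in \cite{DKM}, this is its unique self-adjoint extension. Let $H^\omega$ be given by \eqref{cont}, with $\lambda>0$ and $u_n(x)=u(x-n)$. Let $P_n$ be multiplication by the indicator function of $\supp u_n$.

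\begin{hypothesis}\label{hyp:cont}
\leavevmode
\begin{enumerate}
\item The function $u\ge0$ is measurable and compactly supported, and $\sum_{n\in\ZZ^d}u_n=1$.
\item For the compact interval $J$ there are $0<s<1$ and $C,\xi>0$ such that, for all $n,n'\in\ZZ^d$ and all $|\kk|\le m$,
\begin{equation}\label{loccont}
\sup_{\Re z\in J,\ \Im z>0}\EE_\kk\Big[\big\|P_n(H^\omega-z)^{-1}P_{n'}\big\|^s\Big]\le Ce^{-\xi|n-n'|_\infty}.
\end{equation}
\end{enumerate}
\end{hypothesis}

These conditions are contained in \cite[Hypotheses 4.1 and 4.2]{DKM}, in the sense explained in Remark \ref{rem:hyp}.

\begin{theorem}\label{thm:cont}
Assume Hypotheses \ref{hyp:rho} and \ref{hyp:cont}. Then
\[
\cN(E)=\EE\big[\tr\big(u_0E_{H^\omega}(-\infty,E)\big)\big]
\]
belongs to $C^m(J)$. In particular, for $m\ge1$ the DOS belongs to $C^{m-1}(J)$.
\end{theorem}

\begin{remark}
This implies \cite[Theorem 4.4]{DKM}, where it is also assumed that $u$ is smooth, that $\rho^{(m)}$ is $\tau$-H\"older continuous, and that $s<\min\{1/6,\tau/2\}$.
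\end{remark}

\begin{proof}
Replacing $\omega_n$ by $\lambda\omega_n$ preserves the hypotheses, so we may take $\lambda=1$. List the points of $\ZZ^d$ as $x_0=0,x_1,x_2,\dots$ with $|x_j|_\infty$ non-decreasing. We apply Theorem \ref{thm:main} to the operators $u_{x_j}$ and $P_{x_j}$.

Condition (T) follows from Lemma \ref{lem:trace}, since $\|\sum_nv_nu_n\|_\infty\le\|v\|_\infty$. From $j+1\le(2|x_j|_\infty+1)^d$ we get $|x_j|_\infty\ge(j^{1/d}-1)/2$. So \eqref{loccont} gives (L) with $\alpha=1/d$ for $\eta>0$, and taking adjoints as in \eqref{adjoint} covers $\eta<0$.
\end{proof}

\appendix
\section{Appendix}

The following lemma is well known, and the factorization in its proof is that of Simon \cite[Section B.9]{S82}. We use the diamagnetic inequality \cite{S79}: for $H_0$ as in Section 4, $t>0$ and $\psi\in L^2(\RR^d)$, one has $|e^{-tH_0}\psi|\le e^{t\Delta}|\psi|$ almost everywhere.

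\begin{lemma}\label{lem:trace}
Let $H_0$ be as in Section 4 and let $\chi$ be the indicator function of a compact set. There is a constant $C_\chi$ such that, for every bounded real potential $V$,
\[
\|\chi\,\theta(H_0+V)\|_1\le C_\chi e^{2\|V\|_\infty}.
\]
\end{lemma}

\begin{proof}
Let $H=H_0+V$. The diamagnetic inequality and the Trotter product formula give $|e^{-H}\psi|\le e^{\|V\|_\infty}e^{\Delta}|\psi|$. Hence $e^{-H}$ maps $L^2$ boundedly into $L^\infty$ and has an integral kernel $p$, which satisfies
\[
|p(x,y)|\le e^{\|V\|_\infty}(4\pi)^{-d/2}e^{-|x-y|^2/4}\qquad\text{a.e.}
\]
The kernels $\chi(x)p(x,y)e^{|y|}$ and $e^{-|x|}p(x,y)$ are therefore square integrable, with norms at most a constant times $e^{\|V\|_\infty}$. The product of the two corresponding Hilbert--Schmidt operators is $\chi e^{-2H}$, so $\|\chi e^{-2H}\|_1\le C_\chi e^{2\|V\|_\infty}$. Finally, $\chi\,\theta(H)=\chi e^{-2H}\cdot e^{2H}\theta(H)$, and the last factor has norm at most one.
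\end{proof}

We end by showing that a uniform H\"older condition can replace the assumption on the expectations $\EE_\kk$ with $\kk\ne\mathbf 0$. We use the interpolation inequality for H\"older norms \cite[Appendix A]{H}: if $J$ is a compact interval of positive length and $0<\sigma<\tau<1$, then
\begin{equation}\label{interp}
\|F\|_{C^{m,\sigma}(J)}\le C\,\|F\|_{C^0(J)}^{1-\mu}\|F\|_{C^{m,\tau}(J)}^{\mu},
\qquad\mu=\frac{m+\sigma}{m+\tau},
\end{equation}
with $C$ independent of $F$.

\begin{proposition}\label{prop:holder}
In the setting of Theorem \ref{thm:main}, let $J$ have positive length and assume {\rm(L)} only for $\kk=\mathbf 0$. Suppose that the $\rho_n^{(m)}$ are $\tau$-H\"older continuous uniformly in $n$, where $0<\tau<1$. Then $\cN\in C^{m,\sigma}(J)$ for every $0<\sigma<\tau$.
\end{proposition}

\begin{proof}
Step 1 with $\kk=\mathbf 0$ gives \eqref{telescope} and $\|F_L\|_{C^0(J)}\le2C_1\varepsilon_L^s$. Formula \eqref{leibniz} does not depend on (L). For $E\in J$ its integrands vanish outside $[-M,M]^{L+1}$, and $|g_L|\le2K$ on this cube. Moreover,
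\[
\big\|\rho_n^{(k)}(\cdot+E)-\rho_n^{(k)}(\cdot+E')\big\|_{L^1}\le C_2|E-E'|^\tau
\qquad(E,E'\in J,\ k\le m),
\]
with $C_2$ independent of $n$. Thus $|F_L^{(\ell)}|\le2K\cD^m(L+1)^m$ on $J$ for $\ell\le m$. Changing $E$ to $E'$ in \eqref{leibniz} one factor at a time gives
\[
|F_L^{(m)}(E)-F_L^{(m)}(E')|\le2KC_2\cD^m(L+1)^{m+1}|E-E'|^\tau .
\]
By \eqref{interp}, $\|F_L\|_{C^{m,\sigma}(J)}\le C_3(L+1)^{m+1}\varepsilon_L^{s(1-\mu)}$, which is summable in $L$.
\end{proof}

Sections 3 and 4 verify (L) for each $\kk$ separately, so the Proposition applies to both models. In particular, for identically distributed $\omega_n$ the theorems of \cite{DKM} hold without any localization assumption on the differentiated densities.

\end{document}
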